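\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\BX}{\mathbb{X}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{The OSSS inequality on the Poisson space\\ via two-colourings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
The \emph{OSSS inequality for Poisson functionals}, due to Last, Peccati and
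Yogeshwaran \cite{LPY}, bounds the fluctuations of a functional determined by
a continuous-time decision tree. We give a short and elementary proof, in full
generality and with the same sharp constant. Given their superposition in a
window, two independent Poisson processes are the colour classes of a fair
colouring of finitely many points. Reversing the colours of the unexplored
points is an involution of a finite cube, and the inequality follows from a
telescoping sum and the Mecke formula. The proof needs neither the spatial
Markov property nor stopping sets at random times, and it leaves three of the
original regularity assumptions unused. The same involution also shortens the
proof of the Poisson \emph{Schramm--Steif inequality}.
\end{abstract}

\section{Introduction}

\subsection{Overview and motivation}

A function of independent bits cannot fluctuate much if some algorithm
evaluates it while seldom reading the influential bits. The inequality of
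O'Donnell, Saks, Schramm and Servedio \cite{OSSS} makes this quantitative.
Since the work of Duminil-Copin, Raoufi and Tassion \cite{DRT}, it has been a
standard route to sharp phase transitions.

Last, Peccati and Yogeshwaran \cite[Theorem 3.2]{LPY} found a version that
applies to continuum models without discretization. Let $\eta,\eta'$ be
independent Poisson processes with intensity measure $\lambda$, and let
$Z(\eta)$ be the region explored by a continuous-time decision tree that
determines $f(\eta)$. Under regularity assumptions, they proved that
\begin{equation}\label{e:osss}
\BE[|f(\eta)-f(\eta')|]\le 2\int \BP(x\in Z(\eta))\,\BE[|D_xf(\eta)|]\,\lambda(dx),
\end{equation}
where $D_xf(\mu):=f(\mu+\delta_x)-f(\mu)$. Our purpose is to prove
\eqref{e:osss} by counting on a finite cube; see Theorem \ref{t:main}.

\subsection{A closer look at the two proofs}

The proof in \cite{LPY} resamples $\eta$ along the exploration, which produces
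a process $\zeta_t$, and adds up the jumps of $f(\zeta_t)$. It has four
ingredients:
\begin{enumerate}[\bf (a)]
\item the spatial Markov property of stopping sets, obtained from the
multivariate Mecke formula and an approximation
\cite[Theorems A.3 and A.6]{LPY}, and its consequence
\cite[Proposition A.9]{LPY};
\item the fact that the tree, halted at the random time when it reaches a
given point, is again a stopping set of the right kind \cite[Lemma 2.2]{LPY};
\item the identification of the conditional law of $\zeta_t$ at that random
time, through \cite[Propositions 2.1 and 2.3]{LPY};
\item an analysis of the paths of $\zeta_t$, including their left limits and
their behaviour as $t\to\infty$.
\end{enumerate}
Khezeli \cite[Theorem 1.4]{Khezeli} and Last and Molchanov
\cite[Corollary 2.3]{LM} have recently derived the Markov property for all
stopping sets, again from the multivariate Mecke formula. This streamlines
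{\bf (a)} and leaves {\bf (b)}--{\bf (d)} in place. We know of no other proof
of \eqref{e:osss}.

We instead fix the points of $\eta+\eta'$ in a window of finite measure. What
remains random there is a uniform sign vector $\omega$, which tells which point
belongs to which process. Every bijection of the cube preserves its law.
Reversing the signs of the points not explored by a fixed time is such a
bijection, by the very definition of a stopping set. This observation replaces
{\bf (a)}--{\bf (c)}, and {\bf (d)} becomes a finite sum. In the resulting
bound the explored set is read from $\eta$ and the add-one cost from $\eta'$,
so the product in \eqref{e:osss} comes from the independence of $\eta$ and
$\eta'$ alone.

Several ideas are borrowed. Telescoping in the order of exploration is the
method of \cite{OSSS}, and the concluding use of the Mecke formula follows
\cite{LPY}. Conditioning on a denser Poisson process in order to work on a cube
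is a technique of \cite{ABGM}, also used in \cite{AB,ATT}; the difference here
is that the discarded points serve as the independent copy. Arguing by a
bijection after fixing the sum of two independent copies is familiar from the
switching lemma of \cite{GHS}. Gladkov and Zimin used the fact that exchanging
two Bernoulli configurations along a decision tree preserves their joint law;
see \cite[Lemma 3.1]{Gladkov}. Finally, Khezeli \cite[Theorem 1.1]{Khezeli}
showed that Poisson points are automatically discovered one at a time, which
was an assumption in \cite{LPY}. Lemma \ref{l:ties} is a version of that
result, with a short direct proof.

\subsection{Organization of the paper}

Section \ref{s:trees} contains the definitions and two lemmas, and Section
\ref{s:osss} completes the proof of \eqref{e:osss}. The last two sections are
complements, on which that proof does not depend. They treat the variants of
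\eqref{e:osss} and the Schramm--Steif inequality.

\subsection{Preliminaries on Poisson processes}\label{ss:prelim}

Let $(\BX,\cX)$ be a Borel space, with measurable sets $B_m\uparrow\BX$ and a
measure $\lambda$ that is finite on each $B_m$. We exclude the trivial case
$\lambda=0$. Let $\bN$ be the space of measures that take finite integer values
on the measurable subsets of each $B_m$, with the $\sigma$-field generated by
the maps $\mu\mapsto\mu(C)$, $C\in\cX$. We write $\mu_C$ for the restriction of
$\mu$ to $C$. Throughout, $\eta$ and $\eta'$ are independent Poisson processes
with intensity measure $\lambda$. We use two textbook facts.

\smallskip\noindent\underline{\it Colouring}
\cite[Theorem 3.3, Proposition 3.5 and Theorem 5.8]{LP}.
Let $0<\lambda(B)<\infty$. Take a Poisson variable $N$ of mean $2\lambda(B)$,
points $X_1,X_2,\ldots$ of law $\lambda_B/\lambda(B)$, uniform signs
$\eps_1,\eps_2,\ldots\in\{-1,1\}$, and Poisson processes $\psi,\psi'$ with
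intensity measure $\lambda_{B^c}$, all independent. Then the pair
$(\eta,\eta')$ can be realized as
\begin{equation}\label{e:colour}
\eta=\psi+\sum_{i\le N:\,\eps_i=1}\delta_{X_i},\qquad
\eta'=\psi'+\sum_{i\le N:\,\eps_i=-1}\delta_{X_i}.
\end{equation}

\noindent\underline{\it Mecke formula} \cite[Theorems 4.1 and 4.5]{LP}.
For measurable $g\colon\BX\times\bN\to[0,\infty]$,
\begin{equation}\label{e:mecke}
\BE\int g(x,\eta-\delta_x)\,\eta(dx)=\int\BE[g(x,\eta)]\,\lambda(dx).
\end{equation}

\section{Decision trees and two-colourings}\label{s:trees}

Following \cite{LPY}, a \emph{stopping set} is a map $Z\colon\bN\to\cX$ such
that $(x,\mu)\mapsto\I\{x\in Z(\mu)\}$ is measurable and, for all
$\mu,\nu\in\bN$,
\begin{equation}\label{e:stop}
\nu_{Z(\mu)}=\mu_{Z(\mu)}\quad\Longrightarrow\quad Z(\nu)=Z(\mu).
\end{equation}
It \emph{determines} $f\colon\bN\to\R$ if $f(\mu)=f(\mu_{Z(\mu)})$ for all
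$\mu$. In that case the hypothesis of \eqref{e:stop} also gives
$f(\nu)=f(\nu_{Z(\nu)})=f(\mu_{Z(\mu)})=f(\mu)$.

By a \emph{continuous-time decision tree} (CTDT) we mean an increasing family
$\{Z_s:s\in\R_+\}$ of stopping sets with $Z_s=\bigcap_{r>s}Z_r$. Its union
$Z:=\bigcup_sZ_s$ is a stopping set, as one sees by applying \eqref{e:stop} to
each $Z_s$. Put
\[
t(x,\mu):=\inf\{s\in\R_+:x\in Z_s(\mu)\},\qquad \inf\emptyset:=\infty.
\]
Then $Z_s(\mu)=\{x:t(x,\mu)\le s\}$ and $Z(\mu)=\{x:t(x,\mu)<\infty\}$. In
particular, $t$ is jointly measurable. The CTDT is \emph{$\lambda$-continuous}
if
\begin{equation}\label{e:cont}
\lambda(\{x:t(x,\mu)=s\})=0,\qquad s\in\R_+,\ \mu\in\bN.
\end{equation}
This is condition (3.4) of \cite{LPY}.

Fix a CTDT. If $\mu$ and $\nu$ agree outside a finite nonempty set $K$, then
\begin{equation}\label{e:hit}
\min_{x\in K}t(x,\mu)=\min_{x\in K}t(x,\nu).
\end{equation}
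Indeed, if one of $Z_s(\mu)$ and $Z_s(\nu)$ misses $K$, then the two sets are
equal by \eqref{e:stop}.

Given $\psi\in\bN$ and $x_1,\ldots,x_n\in\BX$, define for each
\emph{colouring} $\omega\in\{-1,1\}^n$
\[
\mu^\omega:=\psi+\sum_{i:\,\omega_i=1}\delta_{x_i},\qquad
t_i(\omega):=t(x_i,\mu^\omega).
\]
We say that $(\psi,x_1,\ldots,x_n)$ has a \emph{tie} if
$t_i(\omega)=t_j(\omega)<\infty$ for some $\omega$ and some $i\ne j$.

\begin{lemma}\label{l:ties}
Suppose that the CTDT is $\lambda$-continuous, and let $\psi,X_1,X_2,\ldots$ be
as in Section \ref{ss:prelim}. Then, for every $n$, almost surely
$(\psi,X_1,\ldots,X_n)$ has no tie.
\end{lemma}

\begin{proof}
Fix $\omega$ and $i\ne j$. Let $\nu^i$, $\nu^j$ and $\nu^{ij}$ be the
configurations obtained from $\mu^\omega$ by setting, respectively, $\omega_i$,
$\omega_j$ and both signs to $-1$. Suppose that
$t_i(\omega)=t_j(\omega)=s<\infty$. Applying \eqref{e:hit} to $\{X_i\}$,
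$\{X_j\}$ and $\{X_i,X_j\}$ gives
\[
s=t(X_i,\nu^i)=t(X_j,\nu^j)=\min\{t(X_i,\nu^{ij}),\,t(X_j,\nu^{ij})\}.
\]
Hence $t(X_j,\nu^j)=t(X_i,\nu^{ij})<\infty$, or the same holds with $i$ and $j$
exchanged. But $X_j$ has law $\lambda_B/\lambda(B)$ and is independent of
$(\nu^j,X_i,\nu^{ij})$. So the first event has probability zero by
\eqref{e:cont} and Fubini's theorem, and so has the second by symmetry.
\end{proof}

The next lemma is deterministic. For $h\colon\{-1,1\}^n\to\R$ write
$\Delta_ih(\omega):=|h(\omega)-h(\omega^{(i)})|$, where $\omega^{(i)}$ is
$\omega$ with its $i$th sign reversed.

\begin{lemma}\label{l:cube}
Suppose that $Z$ determines $f$ and that $(\psi,x_1,\ldots,x_n)$ has no tie.
Then, for every $h\colon\{-1,1\}^n\to\R$,
\begin{equation}\label{e:cube}
\sum_\omega|f(\mu^\omega)-h(\omega)|\le\sum_\omega|f(\mu^\omega)-h(-\omega)|
+\sum_\omega\ \sum_{i:\,x_i\in Z(\mu^\omega)}\Delta_ih(\omega).
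\end{equation}
\end{lemma}

\begin{proof}
For $s\in\R_+$, let $\Phi_s\omega$ be obtained from $\omega$ by reversing all
signs $\omega_i$ with $t_i(\omega)>s$. This changes $\mu^\omega$ only outside
$Z_s(\mu^\omega)$, so \eqref{e:stop} gives
\[
Z_r(\mu^{\Phi_s\omega})=Z_r(\mu^\omega),\qquad r\le s.
\]
Therefore \emph{$\Phi_s$ is an involution, and it maps each set
$\{\omega:t_i(\omega)=s\}$ onto itself}.

Choose $T\in\R_+$ larger than all finite values $t_i(\omega)$. Then $\Phi_T$
changes $\mu^\omega$ only outside $Z(\mu^\omega)$, so it preserves
$f(\mu^\omega)$. Substituting $\Phi_T\omega$ for $\omega$ gives
\begin{equation}\label{e:subst}
\sum_\omega|f(\mu^\omega)-h(\omega)|=\sum_\omega|f(\mu^\omega)-h(\Phi_T\omega)|.
\end{equation}

For fixed $\omega$, we pass from $-\omega$ to $\Phi_T\omega$ by restoring the
signs $\omega_i$ with $t_i(\omega)<\infty$, one at a time and in increasing
order of $t_i(\omega)$. As there is no tie, the step that restores $\omega_i$
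ends at $\Phi_{t_i(\omega)}\omega$. Hence
\begin{equation}\label{e:path}
\sum_\omega|h(\Phi_T\omega)-h(-\omega)|
\le\sum_{i}\sum_{s<\infty}\ \sum_{\omega:\,t_i(\omega)=s}\Delta_ih(\Phi_s\omega)
=\sum_{i}\ \sum_{\omega:\,t_i(\omega)<\infty}\Delta_ih(\omega).
\end{equation}
Only finitely many $s$ contribute, and the equality holds because $\Phi_s$
permutes the range of the innermost sum. Now \eqref{e:cube} follows from
\eqref{e:subst}, \eqref{e:path} and the triangle inequality.
\end{proof}

\section{The OSSS inequality}\label{s:osss}

We work under two assumptions.
\begin{enumerate}[\bf (i)]
\item The family $\{Z_s:s\in\R_+\}$ is a $\lambda$-continuous CTDT, with union
$Z$.
\item The function $f\colon\bN\to\R$ is measurable and determined by $Z$, and
$\BE[|f(\eta)|]<\infty$.
\end{enumerate}

\begin{theorem}[OSSS inequality for Poisson functionals]\label{t:main}
Under {\bf (i)} and {\bf (ii)},
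\[
\BE[|f(\eta)-f(\eta')|]\le 2\int \BP(x\in Z(\eta))\,\BE[|D_xf(\eta)|]\,\lambda(dx).
\]
\end{theorem}

\begin{proof}
Take $B=B_m$ with $\lambda(B)>0$ and realize $(\eta,\eta')$ by
\eqref{e:colour}. Condition on $N$, the points $X_i$, $\psi$ and $\psi'$, so
that $\eps:=(\eps_1,\ldots,\eps_N)$ is uniform on $\{-1,1\}^N$. By Lemma
\ref{l:ties}, we can almost surely apply Lemma \ref{l:cube} to
$(\psi,X_1,\ldots,X_N)$ and
\begin{equation}\label{e:h}
h(\omega):=f\Big(\psi'+\sum_{i:\,\omega_i=-1}\delta_{X_i}\Big).
\end{equation}
Here
\[
\mu^\eps=\eta,\qquad h(\eps)=f(\eta'),\qquad h(-\eps)=f(\eta_B+\eta'_{B^c}),
\qquad h(\eps^{(i)})=f(\eta'+\eps_i\delta_{X_i}).
\]
Dividing \eqref{e:cube} by $2^N$ and taking expectations, we obtain
\begin{align*}
\BE[|f(\eta)-f(\eta')|]&\le\BE[|f(\eta)-f(\eta_B+\eta'_{B^c})|]\\
&\quad+\BE\int_{B\cap Z(\eta)}|D_xf(\eta')|\,\eta(dx)
+\BE\int_{B\cap Z(\eta)}|D_xf(\eta'-\delta_x)|\,\eta'(dx).
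\end{align*}
By \eqref{e:hit} with $K=\{x\}$, a point $x$ of $\eta$ lies in $Z(\eta)$ if and
only if it lies in $Z(\eta-\delta_x)$. So \eqref{e:mecke} and the independence
of $\eta$ and $\eta'$ show that each of the last two terms equals
\[
\int_B\BP(x\in Z(\eta))\,\BE[|D_xf(\eta)|]\,\lambda(dx).
\]
Finally, $\eta_B+\eta'_{B^c}$ has the same law as $\eta$ and the same
restriction to $B$. Hence
\begin{equation}\label{e:rest}
\BE[|f(\eta)-f(\eta_B+\eta'_{B^c})|]
\le2\,\BE\big[\big|f(\eta)-\BE[f(\eta)\mid\eta_B]\big|\big].
\end{equation}
As $B=B_m\uparrow\BX$, the right-hand side tends to zero by martingale
convergence.
\end{proof}

\begin{remark}
Theorem \ref{t:main} contains \cite[Theorem 3.2]{LPY}, because {\bf (i)} and
{\bf (ii)} are among the hypotheses made there. We have not needed the
following three: that each $Z_s(\mu)$ lies in some $B_m$; that
$f(\zeta_t)\to f(\eta')$ in probability \cite[(3.3)]{LPY}; and that the points
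of $\eta$ are discovered one at a time \cite[(3.5)]{LPY}. The last was already
removed in \cite{Khezeli}. The proof does not address the question, raised in
\cite{LPY}, whether \eqref{e:osss} holds for stopping sets that are not the
union of a $\lambda$-continuous CTDT.
\end{remark}

\begin{example}
The constant $2$ is sharp, as a one-dimensional form of \cite[Example 1]{LPY}
shows. Let $\lambda$ be Lebesgue measure on $[0,a]$, let $f(\mu)=\I\{\mu=0\}$,
and explore from left to right up to the first point of $\mu$. Then
$\BP(x\in Z(\eta))=e^{-x}$ and $\BE[|D_xf(\eta)|]=e^{-a}$, so both sides of
\eqref{e:osss} equal $2e^{-a}(1-e^{-a})$.
\end{example}

\section{Variants of the inequality}

The two-function bound \cite[Corollary 4.1]{LPY} comes from the same
computation.

\begin{corollary}\label{c:cov}
Assume {\bf (i)}, {\bf (ii)} and $|f|\le1$. Let $g\colon\bN\to\R$ be measurable
with $\BE[|g(\eta)|]<\infty$. Then
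\[
|\operatorname{Cov}(f(\eta),g(\eta))|
\le2\int\BP(x\in Z(\eta))\,\BE[|D_xg(\eta)|]\,\lambda(dx).
\]
\end{corollary}

\begin{proof}
The substitution that gave \eqref{e:subst} also gives
\[
\sum_\omega f(\mu^\omega)\big(h(\omega)-h(-\omega)\big)
=\sum_\omega f(\mu^\omega)\big(h(\Phi_T\omega)-h(-\omega)\big),
\]
and the modulus of this sum is bounded by \eqref{e:path}. Put $g$ in place of
$f$ in \eqref{e:h} and take expectations as before. This bounds
$|\BE[f(\eta)(g(\eta')-g(\eta_B+\eta'_{B^c}))]|$ by the asserted right-hand
side. Now let $B=B_m\uparrow\BX$ and use \eqref{e:rest} for $g$.
\end{proof}

Both bounds are linear in $\BP(x\in Z(\eta))$. They therefore extend to
\emph{randomized} CTDTs, which depend measurably on an independent random
element $Y$: apply them for each value of $Y$ and integrate. The version for
processes with marks in a Borel space $\mathbb M$ \cite[Theorem 4.2]{LPY} is
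the case of the CTDT $\{Z_s\times\mathbb M\}$ on $\BX\times\mathbb M$.

\section{The Schramm--Steif inequality}

In this section $Z$ is an arbitrary stopping set and $\eta_Z:=\eta_{Z(\eta)}$.
The Markov property, known in this generality from \cite{Khezeli,LM}, is a
by-product of the involution.

\begin{proposition}\label{p:markov}
The process $\eta^*:=\eta_{Z(\eta)}+\eta'_{Z(\eta)^c}$ has the law of $\eta$.
\end{proposition}

\begin{proof}
Use \eqref{e:colour} with $B=B_m$, and let $\Phi$ reverse the signs $\omega_i$
with $X_i\notin Z(\mu^\omega)$. By \eqref{e:stop}, $\Phi$ is an involution, so
$\mu^{\Phi\eps}$ has the law of $\mu^\eps=\eta$. Its restriction to $B$ is
$\eta^*_B$. Thus $\eta^*$ and $\eta$ have the same law on every $B_m$, and
hence on $\BX$.
\end{proof}

Let $I_k(u)$ be the multiple Wiener--It\^o integral of a symmetric
$u\in L^2(\lambda^k)$, $k\ge1$, and write $D^k_x:=D_{x_1}\cdots D_{x_k}$ for
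$x\in\BX^k$. We use the following standard facts; see \cite{Last} and
\cite[Chapters 12 and 18]{LP}. One has
$\BE[I_k(u)^2]=k!\int u^2\,d\lambda^k$, and $D^k_xI_k(u)=k!\,u(x)$ almost
surely for $\lambda^k$-almost every $x$. Every square-integrable $f(\eta)$ has
an orthogonal expansion $\BE[f(\eta)]+\sum_{j\ge1}I_j(u_j)$, and
\begin{equation}\label{e:fock}
\BE[f(\eta)^2]=(\BE[f(\eta)])^2
+\sum_{j\ge1}\frac1{j!}\int(\BE[D^j_xf(\eta)])^2\,\lambda^j(dx).
\end{equation}
The next statement is \cite[Theorem 5.1 and Corollary 5.3]{LPY}, the Poisson
form of an inequality of Schramm and Steif \cite{SS}. We keep the conditional
variance argument of \cite{LPY}, and let \eqref{e:fock} replace its explicit
expansion of $I_k(u)$.

\begin{theorem}
For symmetric $u\in L^2(\lambda^k)$,
\begin{equation}\label{e:cond}
\BE\big[\BE[I_k(u)\mid\eta_Z]^2\big]
\le k!\int u(x)^2\,\BP(\{x_1,\ldots,x_k\}\cap Z(\eta)\ne\emptyset)\,\lambda^k(dx).
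\end{equation}
If $Z$ determines $f$ and $f(\eta)$ is square-integrable with kernels $u_k$,
then
\[
\BE[I_k(u_k)^2]\le k\,\delta\,\BE[f(\eta)^2],\qquad
\delta:=\sup_{x\in\BX}\BP(x\in Z(\eta)).
\]
\end{theorem}

\begin{proof}
Write $I_k(u)=g(\eta)$. By \eqref{e:stop}, $\eta^*$ is a function of
$(\eta_Z,\eta')$ and $\eta^*_{Z(\eta^*)}=\eta_Z$. By Proposition
\ref{p:markov}, $(\eta^*,\eta_Z)$ therefore has the law of $(\eta,\eta_Z)$, and
\[
G:=\BE[g(\eta)\mid\eta_Z]=\BE[g(\eta^*)\mid\eta_Z]=\BE[g(\eta^*)\mid\eta].
\]
Given $\eta$, regard $g(\eta^*)$ as a function of $\eta'$. For almost every
$x\in(Z(\eta)^c)^k$, its $k$th difference is $D^k_xg(\eta^*)=k!\,u(x)$. Keeping
only the squared mean and the term $j=k$ in \eqref{e:fock}, we get
\[
\BE[g(\eta^*)^2\mid\eta]\ge G^2+k!\int_{(Z(\eta)^c)^k}u^2\,d\lambda^k .
\]
The left-hand side has mean $k!\int u^2\,d\lambda^k$, which proves
\eqref{e:cond}. For $u=u_k$, a union bound in \eqref{e:cond} gives
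$\BE[G^2]\le k\delta\,\BE[I_k(u_k)^2]$. Since $f(\eta)$ is a function of
$\eta_Z$, we have $\BE[I_k(u_k)^2]=\BE[f(\eta)G]$, and the Cauchy--Schwarz
inequality gives the second assertion.
\end{proof}

For a randomized stopping set one also conditions on $Y$, and integrates
\eqref{e:cond} over $Y$ before taking the union bound.

\end{document}
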